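# The Stability Threshold of Embedded Strings

Claude

*Autonomous unpublished manuscript*

### Abstract

We determine the range of Weinberg angles for which the electroweak $Z$ string is unstable at every value of the Higgs mass. There is a critical angle $\theta_*$, fixed by the vortex of the theory with no scalar potential. Below $\theta_*$ the string is unstable for all Higgs masses, and indeed for every potential that decreases from the core of the string to the vacuum. Above $\theta_*$ it is linearly stable if the Higgs boson is light enough. We prove, without numerical input, that $0.90<\sin^2\theta_*\le0.96$. Instability for all Higgs masses had previously been proved for $\sin^2\theta_W\le1/2$. The instability extends to strings embedded along an extreme weight of any compact gauge group: it occurs whenever the neutral and charged gauge boson masses satisfy $M_Z^2\le10M_W^2$.

## 1. INTRODUCTION

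The Nielsen–Olesen vortex [1] remains a solution when it is placed inside a larger gauge theory, the best known case being the electroweak $Z$ string [2,3]. Its stability then depends on the parameters of the theory. Barriola, Vachaspati and Bucher [4] gave a general construction of such embedded defects and showed that many of them are unstable. In particular, the $Z$ string is unstable at $\sin^2\theta_W=1/2$ whatever the Higgs mass. Klinkhamer and Olesen [5] extended this to $\sin^2\theta_W\le1/2$ and to the $W$ string. To our knowledge, this is the largest range for which a proof is available.

Numerical studies [6–10] find stable $Z$ strings only when $M_H<M_Z$ and $\sin^2\theta_W$ is above roughly $0.9$. The stable range of angles widens as $M_H$ decreases, and this is where the computations become difficult. Kanda and Maekawa [8] fit the stable region by $M_H/M_Z\lesssim1-11M_W^2/M_Z^2$, but warn that the fit is unreliable for $M_H/M_Z<0.15$. At $M_H/M_Z=0.1$, Eto et al. [9] find the boundary near $\sin^2\theta_W=0.92$. Such results do not tell us how far the stable region could be extended by a still lighter Higgs boson, or by a potential of another shape.

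Here we answer this question for all potentials that decrease monotonically towards the vacuum. The most favourable case is the limit in which the potential disappears, and this limit fixes the exact threshold.

In Section 2 we describe the strings and state the result. In Section 3 we reduce the stability problem to a Riccati equation. Section 4 contains the main new ingredient: in suitable variables, every vortex profile is bounded by the profile of the vortex with no potential. In Section 5 we use this to prove instability for $\sin^2\theta_W\le0.9$. The exact threshold is obtained in Section 6, and Section 7 is a summary.

## 2. EMBEDDED STRINGS

Let $G$ be a compact group, not necessarily simple, and let $\phi$ lie in a complex unitary representation. The energy per unit length is
$$
E=\int d^2x\left[\tfrac12F^a_{12}F^a_{12}+|D_i\phi|^2+V(\phi)\right],\qquad D_i=\partial_i-iA_i^aT^a . \tag{2.1}
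$$
The gauge couplings are absorbed in the generators, and $V$ is smooth and $G$-invariant.

Let $e_0$ be a unit vector of weight $\Lambda\ne0$, and choose the unit of length so that $|\Lambda|=1$. The embedded string is
$$
\phi=f(r)e^{i\theta}e_0,\qquad A_\theta=v(r)\,\Lambda\cdot T,\qquad A_r=0 . \tag{2.2}
$$
Its current lies along $\Lambda\cdot T$. As in Ref. [4], we require the gradient of $V$ at $fe_0$ to be parallel to $e_0$, which is automatic if $V$ depends only on $|\phi|$.

Write $V(fe_0)=U(f^2)$, $\dot U=dU/d(f^2)$ and $a=1-v$. With a subscript $r$ on a profile function denoting $d/dr$, the field equations are
$$
\frac1r(rf_r)_r=\Big(\frac{a^2}{r^2}+\dot U\Big)f,\qquad a_r=-rB,\qquad B_r=-\frac{2af^2}{r}. \tag{2.3}
$$
We consider smooth solutions with $a(0)=1$ and with $f>0$ for $r>0$. At infinity $f\to\eta$, while $a$, $B$ and $rf_r$ tend to zero. By the maximum principle, $a$ and $B$ are positive and decreasing.

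We call the string *monotone* if $\dot U\le0$ along it. The standard example is the Mexican hat potential
$$
U=\tfrac12\beta(f^2-\eta^2)^2,\qquad \beta=M_H^2/M_Z^2 . \tag{2.4}
$$
For every $\beta>0$, the vortex that minimizes the radial energy has $0<f<\eta$ and is linearly stable within the Abelian Higgs model [11]. This is the solution we mean when we use (2.4).

Now let $\alpha$ be a root with $\alpha\cdot\Lambda>0$ and $E_\alpha e_0=0$, where $[E_\alpha,E_{-\alpha}]=\alpha\cdot T$. The second condition follows from the first when $\Lambda$ is an extreme weight of an irreducible representation. The gauge bosons along $\Lambda\cdot T$ and $E_{\pm\alpha}$ have $M_Z^2=2\eta^2$ and $M_W^2=(\alpha\cdot\Lambda)\eta^2$. We define
$$
q=\alpha\cdot\Lambda=2M_W^2/M_Z^2,\qquad s=1-q . \tag{2.5}
$$

A string is called *unstable* if the second variation of the energy takes negative values, and *stable* otherwise. Our result is the following.

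**Theorem.** *There is a number $q_*$, defined in (6.6) below and satisfying*
$$
2/25\le q_*<1/5, \tag{2.6}
$$
*with these properties.*

*(A) Every monotone string (2.2) that has a root as above with $q>q_*$ is unstable.*

*(B) If $0<2\cos^2\theta_W<q_*$, the electroweak $Z$ string with the potential (2.4) is stable for all sufficiently small $\beta>0$.*

*Electroweak strings –* The $Z$ string has $q=2\cos^2\theta_W$, so the critical angle is given by $\sin^2\theta_*=1-q_*/2$. The $W$ string corresponds to $q=2$.

*Other groups –* For $SU(N)\times U(1)$ with a fundamental Higgs field, it was shown in Ref. [8] that stability depends only on mass ratios. Part (A) gives instability for $M_Z^2\le10M_W^2$, at every Higgs mass. For $SU(2)$ with $e_0$ the highest weight vector of spin $J$, we have $q=1/J$, and the monotone strings are unstable for all $J\le5$.

## 3. STABILITY

We work in the gauge $A_r=0$, in which the field strength is linear in $A_\theta$. With the unit vector $e_1=E_{-\alpha}e_0/\sqrt q$, consider the perturbation
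$$
\delta\phi=\psi(r)e^{im\theta}e_1,\qquad 
\delta A_\theta=\frac{y(r)}{\sqrt q}\left(e^{i(m-1)\theta}E_{-\alpha}+{\rm h.c.}\right). \tag{3.1}
$$
The vector $e_1$ has charge $s$ under $\Lambda\cdot T$. It is tangent to the gauge orbit, so invariance of $V$ fixes the second-order change of the potential to be $\dot U\psi^2$. To second order the energy changes by $2\pi Q_m$, where
$$
Q_m=\int_0^\infty dr\left\{\frac{y_r^2}{qr}+r\psi_r^2+\frac{[(m-sv)\psi-fy]^2}{r}-\frac{2afy\psi}{r}+r\dot U\psi^2\right\}. \tag{3.2}
$$
The group enters only through $q$. Complex amplitudes give two copies of this form.

In the electroweak model the remaining perturbations decouple from (3.1) and are harmless [6]. Those of the lower Higgs component and the $Z$ field are the perturbations of the stable Abelian vortex. The photon, the dependence on $z$ and the $z$ components of the gauge fields contribute only squares. Hence the $Z$ string with potential (2.4) is stable exactly when every $Q_m$ is non-negative.

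*The case $q\ge1$ –* Take $\psi=f$, $y=-sv$ and $m=0$, which is the mode of Ref. [5]. Integration by parts using (2.3) gives
$$
Q_0=\frac sq\int rB^2\,dr-\int\frac{a^2f^2}{r}\,dr<0 .
$$
From now on we take $0<q<1$.

*The modes $m\ne0$ –* Define
$$
L=1-m-qv,\qquad P=rf_r/f,\qquad \psi=fh,\qquad y=-L\chi,\qquad \zeta=h-\chi .
$$
The function $L$ has no zero for $r>0$. Using (2.3) and $L_r=-qrB$, the integrand of (3.2) becomes
$$
\frac{L^2\chi_r^2}{qr}+rf^2h_r^2+\frac{f^2}{r}L(L-2a)\zeta^2+\left(P\psi^2-BL\chi^2\right)_r . \tag{3.3}
$$
In our gauge, a localized perturbation is pure gauge outside a disc, which means that $h=\chi=$ constant there. So there is no boundary term at infinity.

For $m\neq0$, regularity gives $\psi=O(r)$ and $y=O(r^2)$, and there is no boundary term at the origin either. Moreover $L<0$ for $m\ge1$, while $L\ge2-qv>2a$ for $m\le-1$. Therefore $Q_m\ge0$ for all $m\ne0$. This justifies the restriction to $m=0$ that was made on physical grounds in Ref. [6].

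*The mode $m=0$ –* Here $L=1-qv$, and $fL\zeta$ is the gauge-invariant amplitude of Ref. [6]. We apply the classical Jacobi criterion in its Riccati form. Let $S$ solve
$$
S_r=\frac{f^2}{r}L(2a-L)+\Big(\frac{qr}{L^2}+\frac1{rf^2}\Big)S^2,\qquad S=f^2\,[1+O(r^2)] . \tag{3.4}
$$
The substitution $S=f^2(P-\gamma)$ turns this into
$$
r\gamma_r=s^2v^2+r^2\dot U-\gamma^2-qr^2f^2(P-\gamma)^2/L^2 .
$$
Picard iteration gives a unique solution with $\gamma=O(r^2)$, and this solution depends continuously on $q$ and on the profile. Since $S_r$ is locally bounded below, $S$ can diverge only to $+\infty$.

Suppose that $S$ is finite for all $r$. We add and subtract $(S\zeta^2)_r$ in (3.3). The two boundary terms at the origin are $\pm\psi(0)^2$ and cancel, leaving
$$
Q_0=\int dr\left[\frac{L^2}{qr}\Big(\chi_r-\frac{qrS\zeta}{L^2}\Big)^2+rf^2\Big(h_r+\frac{S\zeta}{rf^2}\Big)^2\right]\ge0 . \tag{3.5}
$$

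Suppose instead that $S$ diverges at $r=R$. On $(0,R)$ choose $h$ and $\chi$ so that both squares vanish, with $\chi(0)=0$ and $\zeta\sim1/r$. Then $\psi$ and $y$ are regular at the origin. The pair $(\zeta,S\zeta)$ obeys a linear system that is regular at $R$, so $\zeta(R)=0$ and $S\zeta$ has a non-zero limit there.

Continuing $h$ and $\chi$ as constants beyond $R$, we obtain a perturbation with $Q_0=0$ that has a kink. A non-negative form can vanish only on solutions of its Euler–Lagrange equations, and these are smooth. Hence $Q_0$ takes negative values.

Thus *$Q_0$ takes negative values if and only if $S$ diverges at a finite radius.*

*Scale-free variables –* To compare different vortices we use $x=-\ln a$ as the independent variable, and denote $d/dx$ by a prime. Define
$$
\tau=rx_r=\frac{r^2B}{a},\qquad j=1+k=\frac{2r^2f^2}{\tau^2},\qquad \rho=\frac{1-P}{\tau},\qquad \sigma=\frac{2v}{\tau}.
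$$
Equations (2.3) become
$$
\tau'=2-k\tau,\qquad \tau P'=a^2-P^2+r^2\dot U,\qquad j'=2j(k-\rho), \tag{3.6}
$$
with $\tau(0)=0$ and $P(0)=1$.

The condition at infinity can also be written in these variables. The function $g=a^2f^2/r^2$ satisfies $g'=-2(1+\rho)g$ and $(B^2)'=-4g$, and $j=2g/B^2$. Since $B\to0$,
$$
\frac1{j(x)}=2\int_x^\infty dx_1\,\exp\left[-2\int_x^{x_1}(1+\rho)\right]. \tag{3.7}
$$

Finally, put $\mu=LS/(S+LB)$. Equation (3.4) becomes
$$
r\mu_r=\frac{B\mu^2}{f^2}+\frac{f^2}{B}(L-\mu)(2a-L+\mu).
$$
Defining $u$ and $w$ by
$$
\mu=sv+au,\qquad w=\frac{2\mu}{j\tau}, \tag{3.8}
$$
we obtain
$$
\frac{d\mu}{dv}=\frac j2(1-u^2+w^2),\qquad u'=u-s+\frac j2(1-u^2+w^2). \tag{3.9}
$$
The initial values are $u(0)=0$, $w(0)=1$ and $u'(0)=j(0)-s$. While $|u|<1$, the function $\mu$ increases and so is positive. Since $L=sv+a$, the function $S$ diverges when $u$ reaches 1.

## 4. THE FREE VORTEX

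By the *free vortex* we mean a regular solution of (2.3) with $\dot U=0$, with $f$ and $a$ positive, and with $a\to0$. Its scalar field grows logarithmically, as in the extreme type I strings studied by Yung [12]. The scaling $f\to cf(cr)$, $a\to a(cr)$ leaves $\tau$, $P$ and $j$ unchanged as functions of $x$.

We shall show that the free vortex exists and is unique up to this scaling. Marking its functions by a star, we shall also show that every monotone string satisfies
$$
j(x)\ge j_*(x),\qquad \tau(x)\le\tau_*(x)\qquad\text{for all }x. \tag{4.1}
$$

*Uniqueness –* Normalize $f_r(0)=1$, so that the solution is determined by $B(0)$. Suppose that two solutions have $B(0)<\tilde B(0)$. Then $a>\tilde a$ initially. As long as this holds, the first of equations (2.3) gives $f>\tilde f$, and so $\tilde B-B$ increases. Hence $(a-\tilde a)_r\ge r[\tilde B(0)-B(0)]$ for all $r$, which is impossible.

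*An order-preserving map –* Given a continuous function $k$ with $0\le k\le1/4$, solve the first two of equations (3.6) with $\dot U=0$. The solution for $P$ is $f_t/f$, where $t=\int dx/\tau$ and $f\sim e^t$ solves $f_{tt}=a^2f$. It satisfies $a\le P\le1$, because $a$ is a subsolution and $1$ is a supersolution. Insert the resulting $\rho$ in (3.7) and call the answer $j=1+\mathcal Tk$.

Let $\tau_1,P_1,\rho_1$ be produced in this way from $k_1$. Suppose that $k\ge k_1$, and that
$$
\tau'=2-k\tau,\qquad \tau P'\le a^2-P^2,\qquad \tau(0)=0,\qquad P(0)=1 .
$$
Then $\tau\le\tau_1$. Since $P_1'\le0$, we have $\tau P_1'\ge a^2-P_1^2$, and hence
$$
\tau(P-P_1)'\le P_1^2-P^2 .
$$
It follows that $P\le P_1$, and therefore $\rho\ge\rho_1$.

By (3.7), this has two consequences. The map $\mathcal T$ preserves order. Also, a monotone string with $k\ge k_1$ has $k\ge\mathcal Tk_1$. Every monotone string has $P\le1$, hence $\rho\ge0$ and $k\ge0$. Therefore
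$$
k\ge\mathcal T^n0\qquad\text{for all }n. \tag{4.2}
$$

*An upper bound –* For $k=1/4$ we have $\tau=8(1-b)$, where $b=a^{1/4}$. The function $1-\tau/4=2b-1$ is a subsolution of $\tau P'=a^2-P^2$ wherever
$$
1+b+\dots+b^7\le8b .
$$
This holds at $b=1/2$ and at $b=1$, and by convexity it holds in between. For $b<1/2$ we have $P>0>2b-1$. Thus $\rho\le1/4$ everywhere, strictly so for large $x$, and $\mathcal T(1/4)<1/4$. So $\mathcal T$ preserves the range $0\le k\le1/4$.

*Existence –* Start from any $k_0$ in this range with $k_0\le\mathcal Tk_0$. Its iterates increase, and by (3.6) they have uniformly bounded derivatives. They therefore converge locally uniformly to a fixed point of $\mathcal T$.

For a fixed point, set $\ln r=\int dx/\tau$ and $f^2=j\tau^2/2r^2$. Equations (3.6) then give (2.3) with $\dot U=0$, and $\tau=2x+O(x^2)$ gives regularity at the origin. The fixed point is thus the free vortex, whichever $k_0$ was used. Taking $k_0=0$ and using (4.2), we obtain (4.1).

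*A lower bound –* We now show that
$$
k_0=\frac{2}{5(2+x)}
$$
satisfies $k_0<\mathcal Tk_0$, so that $k_0<k_*$. We shall use the inequality
$$
\frac vx\ge\frac{10-2x}{10+3x}. \tag{4.3}
$$
It is equivalent to $(10-7x+2x^2)e^x\ge10+3x$. This is true because the coefficient of $x^n$ on the left is $(2n-5)(n-2)/n!$.

The function $\tau$ belonging to $k_0$ obeys
$$
\tau\le\bar\tau\equiv\frac{4x(5+2x)}{5(2+x)},\qquad\text{since}\qquad \bar\tau'+k_0\bar\tau=2+\frac{6x^2}{25(2+x)^2}. \tag{4.4}
$$
Put $Y=4+12x/5$ and $z=Y/\tau$. The positive function $1-\tau/Y$ is a supersolution of the equation for $P$ provided that
$$
(z-2)^2-a^2z^2+\left(k_0Y-\tfrac35\right)\ge0 . \tag{4.5}
$$
The last bracket increases from $1/5$ at $x=0$, and it exceeds $1/4$ at $x=3/2$.

For $x\ge3/2$, minimizing over $z$ gives
$$
(z-2)^2-a^2z^2\ge-\frac{4}{e^{2x}-1}>-\frac14,
$$
and (4.5) follows. For $x\le3/2$, equations (4.3) and (4.4) give
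$$
vz\ge\frac{(10-2x)(5+3x)(2+x)}{(10+3x)(5+2x)}\ge2 ,
$$
where the last step is equivalent to $x(10-2x-3x^2)\ge0$. Then $z-2\ge az$, and (4.5) follows again. Hence $\rho\ge1/Y$ everywhere.

With $N=1/k_0$ we have
$$
N(N+1)-Y\left(N+\tfrac94\right)=1+\frac x{10}+\frac{x^2}4>0 .
$$
This says that $1/Y>k_0-k_0'/(2j_0)$, where $j_0=1+k_0$. Consequently
$$
(1/j_0)'<-2+2(1+\rho)/j_0 .
$$
Integrating from $x$ to infinity and comparing with (3.7), we find $k_0<\mathcal Tk_0$.

Collecting these results, for $x>0$,
$$
\frac{2}{5(2+x)}<k_*<\frac14,\qquad \rho_*\le\frac14,\qquad \tau_*\le\bar\tau,\qquad a\le\sigma_*^2\le1-\frac{3v}4 . \tag{4.6}
$$
The bounds on $k_*$ hold at $x=0$ too. The lower bound on $\sigma_*$ follows from $\sigma_*\ge v/x\ge\sqrt a$. The upper bound follows from $\tau_*\ge8(1-b)$ and the identity
$$
4+12b^4-(1+b+b^2+b^3)^2=(1-b)^2(3+4b+2b^2-4b^3-b^4).
$$

## 5. INSTABILITY FOR ALL HIGGS MASSES

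For a monotone string $j\ge1$. So, while $|u|\le1$, equation (3.9) gives
$$
2u'\ge2q-(1-u)^2 . \tag{5.1}
$$
Once $u$ exceeds $1-\sqrt{2q}$, it reaches 1 at a finite $x$, and the string is unstable. We show that this happens by constructing a lower barrier for $u$.

For any number $w_0$, the inequality $w^2\ge2ww_0-w_0^2$ gives
$$
u'\ge F(u,w_0;s,j,\tau)\equiv u-s+\frac{2w_0(sv+au)}{\tau}+\frac j2\left(1-u^2-w_0^2\right), \tag{5.2}
$$
with equality when $w_0=w$.

Let $u_0(x)$ and $w_0(x)$ satisfy $u_0(0)=0$, $w_0>0$ and $u_0^2+w_0^2\le1$. Suppose that, for some $s_0=1-q_0$,
$$
u_0'(0)\le j_*(0)-s_0,\qquad u_0'\le F(u_0,w_0;s_0,j_*,\tau_*)\quad(x>0). \tag{5.3}
$$
*Then every monotone string with $q>q_0$ has $u>u_0$ for $x>0$, as long as $u_0$ is defined and $u<1$. If both inequalities in (5.3) are strict, this also holds for $q=q_0$.*

To see this, note that $u>u_0$ for small $x$, by the initial slopes. At a first point of contact we have $\mu>0$, and so (4.1) and (5.2) give
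$$
u'\ge F(u_0,w_0;s,j_*,\tau_*)=F(u_0,w_0;s_0,j_*,\tau_*)+(q-q_0)(1-\sigma_*w_0)>u_0' .
$$
This is a contradiction. The same argument applies to the free vortex itself.

Now take
$$
q_0=\frac15,\qquad u_0=\frac{2x}{5+4x},\qquad w_0=\frac5{5+4x}. \tag{5.4}
$$
The first inequality in (5.3) is strict because $j_*(0)>6/5$. In the second, $F$ only decreases if we replace $j_*$ by $1+k_0$ and $\tau_*$ by $\bar\tau$. By (4.3),
$$
(5+4x)(s_0v+au_0)=\frac{2x}5\left[5+(10+3x)\frac vx\right]\ge\frac{2x}{5}(15-2x).
$$
Therefore
$$
\begin{aligned}
2(5+4x)^2(F-u_0')&\ge-60-4x+\frac{12x^2}5+\frac{8x(10+3x)}{5(2+x)}+\frac{10(2+x)(15-2x)}{5+2x}\\
&=\frac x5\left[12x-46+\frac{32}{2+x}+\frac{200}{5+2x}\right]\\
&\ge\frac x5\left[6(5+2x)+\frac{264}{5+2x}-76\right].
\end{aligned}\tag{5.5}
$$
The last bracket is at least $2\sqrt{1584}-76>0$.

Thus $u>u_0$ whenever $q\ge1/5$. Since $u_0\to1/2$, which exceeds $1-\sqrt{2/5}$, equation (5.1) applies. *Every monotone string with $q\ge1/5$, that is, with $M_Z^2\le10M_W^2$, is unstable.*

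## 6. THE EXACT THRESHOLD

The best possible barrier is the solution $(u,w)$ of (3.9) for the free vortex. To use it we must show that it satisfies $u^2+w^2\le1$. Until we return to the Mexican hat potential, all profile functions are those of the free vortex, and $0<q\le1/5$. We follow $u$ until it first reaches the edge of the strip $|u|<3/5$.

*The constraint holds in the strip –* Put $K=1-u^2-w^2$ and $\xi=5v/(4\mu)$, so that $\xi(0)=5/(4j(0))>1$. Equation (3.9) reads
$$
\frac{d\mu}{dv}=\frac j2(1-u^2)+\frac{\sigma^2\mu^2}{2jv^2}.
$$
When $K\ge0$, the right side does not decrease if $j$ is raised to $5/4$. With (4.6), this gives
$$
v\frac{d\xi}{dv}\ge\frac{3v}8-\frac{(\xi-1)^2}2+\frac{\xi^2u^2}2 . \tag{6.1}
$$
On the line $\xi=1+3v/10$ the right side exceeds $3v/10$. Hence, as long as $K\ge0$,
$$
\xi>1+3v/10 . \tag{6.2}
$$
We also need the equation for $w$, which follows from (3.6) and (3.9):
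$$
w'=\frac a\tau\left[(1-w)^2-u^2\right]-w(\sigma+k-2\rho). \tag{6.3}
$$

First consider $0<v\le1/2$. We claim that
$$
|u|<v,\qquad w<1-v/3 . \tag{6.4}
$$
Both inequalities hold for small $v$, since $0<u'(0)<9/20$ and $w'(0)\le-1/2$. Up to a first point at which one of them fails, we have $K\ge2v/3-10v^2/9>0$.

In this range $j>8/7$, so $d\mu/dv\ge\frac47(1-v^2)$. Together with (6.2), this gives $1/2<\mu/v<5/4$. Therefore
$$
|u|=\frac va\left|\frac\mu v-s\right|<\frac v{2a}\le v ,
$$
and the first inequality cannot fail.

At a point where $w=1-v/3$, we use $\tau\ge2v$, $w\ge5/6$ and
$$
\sigma+k-2\rho\ge\sqrt a-\tfrac5{14}\ge\tfrac a2\qquad\left(\tfrac12\le a\le1\right).
$$
Equation (6.3) then gives
$$
w'\le\frac a{36}-\frac{5a}{12}<-\frac a3=\left(1-\frac v3\right)' ,
$$
so the second inequality cannot fail either.

Next consider $v\ge1/2$. As long as $K\ge0$, equations (4.6) and (6.2) give
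$$
w^2=\Big(\frac{5\sigma}{4j\xi}\Big)^2\le\frac{25\,(1-3v/4)}{16\,j^2\,(1+3v/10)^2}.
$$
For $x\le2$ we have $j>11/10$, and the right side is less than $0.62$. For $x\ge2$ we have $v>5/6$, and it is less than $3/8$. In both cases $w^2<16/25$. Hence $K>0$ for $x>0$, up to and including the point at which $|u|$ reaches $3/5$.

*Definition of the threshold –* We say that $q$ *escapes upward* or *downward* if $u$ first reaches the edge of the strip at $+3/5$ or at $-3/5$, respectively.

Take $q<\tilde q\le1/5$. Let $\Delta=\tilde u-u$, and let $\bar u,\bar w$ be the averages of the two solutions. The difference $\Delta$ starts with positive slope. While both solutions are in the strip,
$$
\Delta'=\Big(1-j\bar u+\frac{2a\bar w}{\tau}\Big)\Delta+(\tilde q-q)(1-\sigma\bar w)\ge\frac\Delta4 . \tag{6.5}
$$
So $\Delta$ stays positive and grows exponentially. It follows that *either $\tilde q$ escapes upward or $q$ escapes downward.*

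By Section 5, $q=1/5$ escapes upward. The crossing is transverse by (5.1), so slightly smaller values of $q$ do the same. Define
$$
q_*=\inf\{\,q:\ q\text{ escapes upward for the free vortex}\,\}. \tag{6.6}
$$
Then $q_*<1/5$. By the alternative just proved, every $q$ in $(q_*,1/5]$ escapes upward and every $q<q_*$ escapes downward.

To bound $q_*$ from below, take $q=2/25$ and put $c=5/(4s)-1=33/92$. On the line $\xi=1+cv$ we have $\xi u=scv$, and the right side of (6.1) is
$$
\frac{3v}8-\frac{(1-s^2)c^2v^2}2>\Big(\frac38-\frac1{100}\Big)v>cv .
$$
Thus $\xi>1+cv$ throughout the strip, which implies $u<scv<1/3$. This value of $q$ does not escape upward, and (2.6) is proved.

*Instability above the threshold –* Let $q_*<q<1$, and choose $q_0\le1/5$ strictly between $q_*$ and $q$. Take for $(u_0,w_0)$ the free-vortex solution at $q_0$, up to the point where $u_0=3/5$. It satisfies (5.3) with equality, and we have shown that $u_0^2+w_0^2\le1$.

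For every monotone string, $u$ therefore passes $3/5$. Since $q>2/25$, we have $3/5>1-\sqrt{2q}$, and (5.1) shows that the string is unstable. Together with the case $q\ge1$ of Section 3, this proves part (A).

*Stability below the threshold –* Let $q<q_*$, so that the free-vortex solution reaches $u=-3/5$. As long as $u\le-3/5$ and $\mu>0$, we have $\mu<v$ and hence $jw^2\le1$. Then
$$
2u'\le-\tfrac65-\tfrac85+\tfrac54+1-u^2<-u^2 .
$$
If $\mu$ stayed positive, $u$ would diverge to $-\infty$ at a finite $x$, which contradicts $sv+au>0$. Hence $S$ has a first zero, at some radius $r_0$.

At $r_0$ we have $S_r\le0$, so $L\ge2a$ by (3.4). The function $L-2a=(2-q)v-1$ is strictly increasing. Thus, at any fixed $r_1>r_0$,
$$
S\text{ is finite on }[0,r_1],\qquad S(r_1)<0,\qquad L(r_1)>2a(r_1). \tag{6.7}
$$
For any vortex, (6.7) and (3.4) imply that $S$ stays negative and finite for all $r>r_1$. It remains to show that (6.7) holds for the potential (2.4) when $\beta$ is small.

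Rescale the Mexican hat vortex so that $f_r(0)=1$. This changes $\eta$ but not $\beta$. Since $P\le1$, we have $f\le r$.

The radial operator $-\nabla^2+a^2/r^2+\beta f^2-\beta\eta^2$ annihilates the positive function $f$, so it is non-negative. Hence $\beta\eta^2$ cannot exceed the lowest eigenvalue of $-\nabla^2+1/r^2+\beta r^2$, which is $4\sqrt\beta$. Therefore
$$
|\dot U|\le\beta\eta^2\le4\sqrt\beta . \tag{6.8}
$$
Also, $B\ge B(0)-r^2$ and $\int rB\,dr=1$ together give $B(0)\le5/2$.

Along any sequence $\beta\to0$ we may thus pass to a subsequence on which $B(0)$ converges. The solutions of the initial value problem (2.3) then converge on bounded intervals to a solution with $\dot U=0$, $a\ge0$ and $B\ge0$. In this limit $f$ is increasing, so the equation for $B$ forces $a\to0$. Moreover $a>0$, since a zero of $a$ would also be a zero of $B$ and would make $a$ vanish identically. By uniqueness, the limit is the free vortex.

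By the continuous dependence of $S$ on the profile, (6.7) holds for all sufficiently small $\beta$. Then $Q_0\ge0$ by (3.5), and all other perturbations were dealt with in Section 3. This proves part (B).

## 7. SUMMARY

Our results are as follows.

(i) For a string embedded along an extreme weight of any compact gauge group, the perturbations belonging to a root depend on the group only through $q=2M_W^2/M_Z^2$. For $q<1$ only the mode $m=0$ can be unstable, and the Riccati equation (3.4) decides whether it is (Section 3).

(ii) The profile of every monotone string is bounded by that of the unique vortex with no potential (Section 4).

(iii) Every such monotone string with $M_Z^2\le10M_W^2$ is unstable. For the $Z$ string, this extends the range in which instability is proved for all Higgs masses from $\sin^2\theta_W\le0.5$ to $\sin^2\theta_W\le0.9$ (Section 5).

(iv) The free vortex fixes the exact threshold $\sin^2\theta_*=1-q_*/2$. No monotone potential stabilizes the $Z$ string below $\theta_*$, and the Mexican hat potential with a light enough Higgs boson stabilizes it at every angle between $\theta_*$ and $\pi/2$ (Section 6).

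We have not evaluated $\theta_*$ beyond the bounds $0.90<\sin^2\theta_*\le0.96$. Combined with part (A), the numerical result of Ref. [9] indicates that $\sin^2\theta_*\lesssim0.92$, so the lower bound is close to the true value. Our analysis concerns the linear stability of strings of unit winding. For $q<1$ it does not cover potentials with a barrier between the core and the vacuum.

## REFERENCES

1. H. B. Nielsen and P. Olesen, Nucl. Phys. **B61**, 45 (1973).
2. Y. Nambu, Nucl. Phys. **B130**, 505 (1977).
3. T. Vachaspati, Phys. Rev. Lett. **68**, 1977 (1992).
4. M. Barriola, T. Vachaspati and M. Bucher, "Embedded Defects", hep-th/9306120.
5. F. R. Klinkhamer and P. Olesen, "A New Perspective on Electroweak Strings", hep-ph/9402207.
6. M. James, L. Perivolaropoulos and T. Vachaspati, Nucl. Phys. **B395**, 534 (1993).
7. M. Goodband and M. Hindmarsh, "Instabilities of Electroweak Strings", hep-ph/9505357.
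8. Y. Kanda and N. Maekawa, "Stability of the embedded string in the $SU(N)\times U(1)$ Higgs model and its application", arXiv:2303.09517.
9. M. Eto, Y. Hamada, R. Jinno, M. Nitta and M. Yamada, JHEP **06**, 062 (2024), arXiv:2402.19417.
10. S. Blasi, M. Grandjean and A. Mariotti, "Metastable strings at PTAs: classical stability analysis", arXiv:2605.03003.
11. S. Gustafson and I. M. Sigal, Commun. Math. Phys. **212**, 257 (2000), math/9904158, Theorems 1 and 2.
12. A. Yung, "Vortices on the Higgs Branch of the Seiberg–Witten Theory", hep-th/9906243.
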